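# A short proof of the recurrence and speed criteria for excited Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raimond and Schapira determined when a Brownian motion whose drift is a bounded function of its current local time is recurrent, transient or ballistic. We give a short proof of their theorem from textbook stochastic calculus and Birkhoff's theorem. It rests on one fact: the law of the local times above a level does not depend on the drift below that level.

## 1. Introduction

Let $\varphi:[0,\infty)\to\mathbb R$ be bounded and Borel. *Excited Brownian motion* is the solution, unique in law, of
$$X_t=B_t+\int_0^t\varphi(L_s^{X_s})\,ds,$$
where $B$ is a Brownian motion and $L^x_t$ is the local time of $X$. By translation invariance, starting at $0$ is no restriction. Call $X$ *recurrent* if $L^0_\infty=\infty$. By Lemma 1 below, this is a.s. the same as visiting every point at arbitrarily large times. Put
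$$h(z)=\int_0^z\varphi(u)\,du,\qquad \rho(z)=\exp\Big(-\int_0^z\frac{h(u)}u\,du\Big),$$
$$C_1^\pm=\int_0^\infty\rho(z)^{\pm1}\,dz,\qquad C_2^\pm=\int_0^\infty z\,\rho(z)^{\pm1}\,dz .$$

**Theorem** (Raimond–Schapira [RS, Theorem 1.1]).

1. *$X$ is a.s. recurrent if and only if $C_1^+=C_1^-=\infty$.*
2. *$X_t\to+\infty$ (resp. $-\infty$) a.s. if and only if $C_1^+<\infty$ (resp. $C_1^-<\infty$).*
3. *$X_t/t$ converges a.s. to a positive (resp. negative) limit if and only if $C_2^+<\infty$ (resp. $C_2^-<\infty$). The limit is then $C_1^+/C_2^+$ (resp. $-C_1^-/C_2^-$).*

### Earlier work

Norris, Rogers and Williams [NRW] introduced the process and proved a Ray–Knight theorem for it. They obtained transience for continuous $\varphi\ge0$ with $\int\varphi>1$, and a law of large numbers under a further monotonicity assumption. Related Ray–Knight theorems were later proved in [LPW, PW, AHS].

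The only earlier proof of the full theorem that I know is the one in [RS]. It has the following parts.

- Two reflected processes are constructed. Two successive approximations show that gluing their excursions produces $X$.
- A zero–one law is deduced from this decomposition.
- A Ray–Knight theorem, whose proof is sketched with reference to [NRW], identifies the local time profile as a diffusion.
- The criteria follow from the invariant measure of that diffusion, its uniqueness, reversibility, the ergodic theorem for diffusions, and an exponential bound on backtracking.

### What is new

The contribution is the proof, which has three main steps.

- **Locality** (Lemma 2). Changing the drift below a level does not change the law of the local times above it. This follows from one supermartingale inequality under Wiener measure.
- **Locality is the spatial martingale property** (Lemma 3). Add a drift $\pm1$ in a strip. The law of the local times above the strip is unchanged, so the Girsanov density has conditional mean one given them. This yields the only part of the Ray–Knight theorem that we need.
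- **One inequality identifies the law of the total local time** (Lemma 4). It treats the recurrent and transient cases together.

No reflected process, time change, excursion theory, approximation of $\varphi$ or zero–one law is used. No Ray–Knight theorem is quoted. We never need the local time profile to be Markov, so the theory of one-dimensional diffusions is not used either.

Several ideas are borrowed. The separation of a path above and below a level is classical [W], and Lemma 2 is a counterpart of [RS, Lemma 4.2]. Reading Tanaka's formula in the space variable is the method of [J, NRW] and [RY, §XI.2]. The density proportional to $\rho$ appears in [NRW]. Solving a Poisson equation, as in Lemma 4, is the usual device of Stein's method and of Lyapunov criteria. The two-sided bound on hitting times in Section 5 follows [RS].

## 2. Preliminaries

Let $X$ be the coordinate process on $C([0,\infty),\mathbb R)$, with filtration $(\mathcal F_t)$, and let $Q$ be Wiener measure. We write $Q[\cdot]$ for its expectation. Filtrations are augmented as usual when we do stochastic calculus under a given measure. Put $T_a=\inf\{t\ge0:X_t=a\}$ and $\ell_t=L_t^{X_t}$, where $L$ is the jointly continuous occupation density.

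A *drift* is a bounded progressive process $b$. Set
$$D^b_t=\exp\Big(\int_0^tb_s\,dX_s-\frac12\int_0^tb_s^2\,ds\Big).$$
By Girsanov's theorem [RY, §VIII.1], there is a law $P^b$ with density $D_t^b$ with respect to $Q$ on each $\mathcal F_t$. Under $P^b$, the process $B_t=X_t-\int_0^tb_s\,ds$ is a Brownian motion. Optional stopping gives
$$P^b(G,\ T_a<\infty)=Q[\mathbf 1_G\,D^b_{T_a}],\qquad G\in\mathcal F_{T_a}.\tag{1}$$
Two drifts matter most:

- the drift $\varphi(\ell_t)$ gives the law $P$ of excited Brownian motion;
- the drift $b_t^*=\varphi(\ell_t)\mathbf 1_{\{X_t>0\}}$ gives a law that we call $P^*$.

We use the Itô–Tanaka formula and the occupation formula $\int_0^t\psi(s,X_s)\,ds=\int dy\int_0^t\psi(s,y)\,d_sL^y_s$ [RY, §VI.1]. They imply that Itô's formula holds for functions with a locally Lipschitz derivative. The occupation formula also gives
$$\int_0^t\mathbf 1_{\{X_s>x\}}\,\varphi(\ell_s)\,ds=\int_x^\infty h(L^y_t)\,dy.\tag{2}$$

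We also use three standard martingale facts [RY, Chapters IV–V]. Martingales of the Brownian filtration have continuous versions. A continuous local martingale converges a.s. on the event that it is bounded above. A local martingale that starts at a constant and is bounded below by a constant is a supermartingale.

**Lemma 1.** *Let $b$ be a drift and $x\in\mathbb R$. Then $P^b$-a.s., $L^x_\infty<\infty$ if and only if $|X_t|\to\infty$.*

*Proof.* The "if" part is clear. For the converse, let $c=2\sup|b|+2$ and $w(y)=e^{-c|y-x|}$. By the Itô–Tanaka formula,
$$w(X_t)+cL^x_t=w(0)+\int_0^tw'(X_s)\,dB_s+\int_0^t\Big(\frac{c^2}2w(X_s)+b_sw'(X_s)\Big)ds .$$
The last integrand is at least $c\,w(X_s)>0$. On $\{L^x_\infty<\infty\}$ the left side is bounded, so the stochastic integral is bounded above and converges. The last integral is then bounded and increasing, so it converges too. Thus $w(X_t)$ converges and $\int_0^\infty w(X_s)\,ds<\infty$. Hence $w(X_t)\to0$. ∎

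Applying the lemma to all rational $x$ shows that, a.s., either $X_t\to+\infty$, or $X_t\to-\infty$, or $X$ visits every point at arbitrarily large times. In particular,
$$\text{if }P^b(X_t\to-\infty)=0,\text{ then $P^b$-a.s. }T_a<\infty\text{ for all }a\ge0.\tag{3}$$
The hypothesis of (3) holds for every drift that vanishes when $X_t\le0$, such as $b^*$. Indeed, for such a drift $X_t\to-\infty$ would force $B_t\to-\infty$.

## 3. Locality

For $x,a\ge0$, define on $\{T_{x+a}<\infty\}$ the profile
$$\Lambda^{x,a}=\big(L^{x+y}_{T_{x+a}}\big)_{0\le y\le a}\in C[0,a].$$
Let $\nu_a$ be the law of $\Lambda^{0,a}$ under $P^*$.

**Lemma 2.** *Let $b$ be a drift with $b_t=\varphi(\ell_t)$ whenever $X_t>x$. For $G\in\mathcal F_{T_x}$ and Borel $\Gamma\subset C[0,a]$,*
$$P^b\big(G,\ T_{x+a}<\infty,\ \Lambda^{x,a}\in\Gamma\big)\le P^b(G)\,\nu_a(\Gamma).\tag{4}$$
*If $P^b(T_{x+a}<\infty)=1$, then under $P^b$ the profile $\Lambda^{x,a}$ has law $\nu_a$ and is independent of $\mathcal F_{T_x}$.*

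*Proof.* Work under $Q$ and write $T=T_{x+a}$. Since $X$ spends zero time at $x$, we have $D^b=D^\uparrow D^\downarrow$, where the two factors are the densities for the drifts $\varphi(\ell_t)\mathbf 1_{\{X_t>x\}}$ and $b_t\mathbf 1_{\{X_t<x\}}$. Consider the continuous martingale
$$N_t=Q[F\mid\mathcal F_t],\qquad F=\mathbf 1_\Gamma(\Lambda^{x,a})\,D^\uparrow_T .$$
At time $T_x$ we have $D^\uparrow=1$, and there is no local time on $[x,\infty)$. The strong Markov property of Brownian motion, translation by $x$, and (1) therefore give $N_{T_x}=\nu_a(\Gamma)$.

We claim that $N$ is constant on every time interval on which $X<x$. It is constant after $T$, so fix $t$ and consider the event $H=\{X_t<x,\ t<T\}$. Let $\tau=\inf\{s\ge t:X_s=x\}$ and $\tilde X=X_{\tau+\cdot}$, and mark quantities attached to $\tilde X$ with a tilde. On $H$, neither $D^\uparrow$ nor the local times on $[x,\infty)$ change during $[t,\tau]$. Hence, on $H$,
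$$\Lambda^{x,a}(y)=L^{x+y}_t+\tilde L^{x+y}_{\tilde T},\qquad
D^\uparrow_T=D^\uparrow_t\exp\Big(\int_0^{\tilde T}\beta_s\,d\tilde X_s-\frac12\int_0^{\tilde T}\beta_s^2\,ds\Big),$$
where $\beta_s=\varphi\big(L_t^{\tilde X_s}+\tilde\ell_s\big)\mathbf 1_{\{\tilde X_s>x\}}$.

So $\mathbf 1_HF$ is measurable with respect to $\mathcal F_t\vee\sigma(\tilde X)$. Since $\tilde X$ is independent of $\mathcal F_\tau\supset\mathcal F_t$,
$$Q[\mathbf 1_HF\mid\mathcal F_\tau]=Q[\mathbf 1_HF\mid\mathcal F_t].$$
For $s\ge t$, conditioning on $\mathcal F_{s\wedge\tau}$ gives $N_{s\wedge\tau}=N_t$ a.s. on $H$. Taking rational $s,t$ and using continuity proves the claim.

By the claim, $d\langle N,D^\downarrow\rangle=D^\downarrow b\,\mathbf 1_{\{X<x\}}\,d\langle N,X\rangle=0$. So $ND^\downarrow$ is a nonnegative local martingale, hence a supermartingale. By (1), the left side of (4) equals
$$Q[\mathbf 1_GN_TD^\downarrow_T]\le Q[\mathbf 1_GN_{T_x}D^\downarrow_{T_x}]=\nu_a(\Gamma)\,Q[\mathbf 1_GD^b_{T_x}]\le\nu_a(\Gamma)\,P^b(G).$$

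Finally, suppose $P^b(T<\infty)=1$. Adding (4) for $\Gamma$ and for its complement gives $P^b(G)$ on both sides, so (4) is an equality. ∎

## 4. The law of the total local time

In this section we work under $P^*$. Fix $a>0$ and write $T=T_a$. For $0\le r\le a$, put
$$Z_r=L^{a-r}_T,\qquad A_r=\int_0^rZ_u\,du,\qquad M_r=r-\int_0^rh(Z_u)\,du-\frac12Z_r .$$
All three processes are continuous and start at $0$.

**Lemma 3.** *In the filtration of $Z$, the process $M$ is a local martingale with $\langle M\rangle=A$.*

*Proof.* Tanaka's formula for $(X_T-(a-r))^+=r$, together with (2) and the occupation formula, gives
$$M_r=\int_0^T\mathbf 1_{\{X_s>a-r\}}\,dB_s,\qquad A_r=\int_0^T\mathbf 1_{\{X_s>a-r\}}\,ds .$$
Let $\theta=\pm1$ and $Y_r=\exp(\theta M_r-A_r/2)$. Given $0\le q<r\le a$, add the drift $\theta$ in a strip:
$$b_t=b^*_t+\theta\,\mathbf 1_{\{a-r<X_t\le a-q\}} .$$
Both $b$ and $b^*$ vanish when $X_t\le0$, so $T$ is a.s. finite under both laws. By (1), the density of $P^b$ with respect to $P^*$ on $\mathcal F_T$ is $D^b_T/D^{b^*}_T=Y_r/Y_q$.

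By Lemma 2 at level $a-q$, the path $(Z_u)_{u\le q}$ has the same law under $P^b$ and $P^*$. This says exactly that
$$E^*\big[\,Y_r/Y_q\mid Z_u,\ u\le q\,\big]=1 .$$
So $Y$ is a martingale, and $M=\theta(\log Y+A/2)$ is a continuous semimartingale. Let $V$ be the finite variation part of $M$. Itô's formula for $Y$ gives $\theta V+\frac12(\langle M\rangle-A)=0$. This holds for both signs of $\theta$, so $V=0$ and $\langle M\rangle=A$. ∎

Define a probability measure on $[0,\infty]$ by
$$\pi(dz)=\frac{\rho(z)\,dz}{C_1^+}\quad\text{if }C_1^+<\infty,\qquad\qquad \pi=\delta_\infty\quad\text{if }C_1^+=\infty .$$
In both cases, every continuous $g:[0,\infty]\to\mathbb R$ satisfies
$$\pi(g)=\lim_{z\to\infty}\frac{\int_0^zg\rho}{\int_0^z\rho}.\tag{5}$$

**Lemma 4.** *Under $P^*$, the total local time $L^0_\infty$ has law $\pi$.*

*Proof.* Let $g\in C^1[0,\infty)$ have a finite limit $g(\infty)$. It suffices to prove that
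$$\pi(g)>0\quad\Longrightarrow\quad E^*g(L^0_\infty)\ge0.\tag{6}$$
Indeed, applying (6) to $\varepsilon\pm(g-\pi(g))$ and letting $\varepsilon\downarrow0$ gives $E^*g(L^0_\infty)=\pi(g)$, and such $g$ are dense in $C[0,\infty]$.

So assume $\pi(g)>0$. Define $f$ by $f(0)=0$ and
$$f'(z)=\frac1{2z\rho(z)}\int_0^zg\rho=\frac1{2\rho(z)}\int_0^1(g\rho)(zu)\,du .$$
By (5), $f'(z)>0$ for large $z$, so $f$ is bounded below. Since $h(z)/z$ is bounded, $\rho$ is positive and locally Lipschitz on $[0,\infty)$, and hence $f'$ is locally Lipschitz there. From $(z\rho)'=(1-h)\rho$ we get
$$2zf''(z)+2(1-h(z))f'(z)=g(z).$$
This also holds at $z=0$, with the first term read as $0$.

By Lemma 3, $dZ=2(1-h(Z))\,dr-2\,dM$ and $d\langle Z\rangle=4Z\,dr$. Itô's formula shows that $f(Z_r)-\int_0^rg(Z_u)\,du$ is a local martingale. It starts at $0$ and is bounded below on $[0,a]$, so it is a supermartingale. By Lemma 2, $Z_u$ has the same law as $L^0_{T_u}$. Therefore
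$$\inf f\le E^*f(Z_a)\le\int_0^aE^*g(Z_u)\,du=\int_0^aE^*g(L^0_{T_u})\,du .$$
Divide by $a$ and let $a\to\infty$. Since $L^0_{T_u}\uparrow L^0_\infty$ as $u\to\infty$, bounded convergence gives (6). ∎

## 5. Proof of the theorem

### Recurrence and transience

Suppose $C_1^+=\infty$. For every finite $k$, inequality (4) and Lemma 4 give
$$P(X_t\to+\infty,\ L^0_\infty\le k)\le P(T_a<\infty,\ L^0_{T_a}\le k)\le P^*(L^0_{T_a}\le k)\xrightarrow[a\to\infty]{}0 .$$
Since $X_t\to+\infty$ forces $L^0_\infty<\infty$, we get $P(X_t\to+\infty)=0$.

The process $-X$ is the excited Brownian motion for $-\varphi$, and this substitution exchanges $C_i^+$ and $C_i^-$. So $C_1^-=\infty$ implies $P(X_t\to-\infty)=0$.

Because $\rho+\rho^{-1}\ge2$, at least one of $C_1^\pm$ is infinite. **By symmetry, assume from now on that $C_1^-=\infty$.** Then $C_2^-=\infty$ as well. By (3), all $T_a$ with $a\ge0$ are $P$-a.s. finite. Lemma 2 now gives
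$$\text{under $P$, for all $x,a\ge0$, the profile $\Lambda^{x,a}$ has law $\nu_a$ and is independent of $\mathcal F_{T_x}$.}\tag{7}$$
Letting $a\to\infty$ and using Lemma 4, we see that $L^x_\infty$ has law $\pi$ under $P$ for every $x\ge0$.

If $C_1^+=\infty$, then $L^0_\infty=\infty$ a.s., so $X$ is recurrent. If $C_1^+<\infty$, then $L^0_\infty<\infty$ a.s. Lemma 1 then gives $|X_t|\to\infty$, and hence $X_t\to+\infty$. These cases and their mirror images are exhaustive, and the three behaviours exclude one another. This proves parts 1 and 2.

### Speed

Let $m\in(0,\infty]$ be the mean of $\pi$. Since $C_2^+<\infty$ implies $C_1^+<\infty$, the mean is finite exactly when $C_2^+<\infty$, and then $m=C_2^+/C_1^+$. We first show that
$$T_n/n\to m\quad\text{a.s.}\tag{8}$$

*Lower bound.* Fix an integer $k\ge1$. The time spent in $[jk,(j+1)k]$ before $T_{(j+1)k}$ is $\eta_j=\int_0^k\Lambda^{jk,k}(y)\,dy$. By (7), the variables $\eta_j$, $j\ge0$, are i.i.d. with mean $\int_0^kE L^0_{T_u}\,du$. Since $T_n\ge\sum_{j<\lfloor n/k\rfloor}\eta_j$, the strong law for nonnegative variables gives
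$$\liminf_n\frac{T_n}n\ge\frac1k\int_0^kE L^0_{T_u}\,du\quad\text{a.s.}$$
The right side tends to $E L^0_\infty=m$ as $k\to\infty$. This proves (8) when $m=\infty$.

*Upper bound.* Let $m<\infty$, and let $\xi_j=\int_j^{j+1}L^y_\infty\,dy$ be the total time spent in $[j,j+1]$. Letting $a\to\infty$ in (7) shows that $(\xi_j)_{j\ge0}$ is stationary, with mean $m$. By Birkhoff's theorem, its averages converge a.s. to a random variable $\xi$ with $E\xi=m$. Since $X_t\to+\infty$, the total time spent below $0$ is finite. Therefore
$$m\le\liminf_n\frac{T_n}n\le\limsup_n\frac{T_n}n\le\xi\quad\text{a.s.}$$
As $E\xi=m$, this forces $\xi=m$ a.s., and (8) follows.

*From $T_n$ to $X_t$.* Given $t$, choose $n$ with $T_n\le t<T_{n+1}$. If $m<\infty$, then (8) gives $n/t\to1/m$ and $T_{n+1}-T_n=o(t)$. Since $B_t=o(t)$ a.s.,
$$|X_t-n|\le|B_t|+|B_{T_n}|+\sup|\varphi|\cdot(T_{n+1}-T_n)=o(t).$$
Hence $X_t/t\to1/m=C_1^+/C_2^+$.

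If $m=\infty$, then $X_t/t\le(n+1)/T_n\to0$. We also have $\liminf X_t/t\ge0$. This is clear if $X_t\to+\infty$, and in the recurrent case it follows from the same bound for $-X$. So $X_t/t\to0$.

Thus, when $C_1^-=\infty$, the speed is $C_1^+/C_2^+$ if $C_2^+<\infty$ and $0$ otherwise. Together with the mirror statement, this proves part 3. ∎
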